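\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\height}{ht}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathrm H}
\newcommand{\G}{\mathsf G}
\newcommand{\V}{\mathsf V}
\newcommand{\Av}{\mathsf A}
\newcommand{\N}{\mathcal N}
\newcommand{\Loc}{\mathcal L}
\newcommand{\ee}{\mathbf e}
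\newcommand{\eps}{\varepsilon}

\title{Selmer groups of Prym surfaces in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laga proved that in a four-parameter family of $(1,2)$-polarized Prym surfaces over $\Q$, the Selmer group of the polarization has average size $3$. We show that this average is already attained on almost all runs of $L$ consecutive values of a single parameter, however slowly $L$ tends to infinity. We also show that the sizes of the Selmer groups of the polarization and of the complementary isogeny are uncorrelated, and that the $2$-Selmer group has bounded second moment on a subfamily of density one. The bound for the average rank drops from $5/2$ to $11/6$. Every $2$-Selmer rank, including zero, occurs for a positive proportion of the family.
\end{abstract}

\tableofcontents

\section{Introduction}

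\subsection{Context}

Write $\mathscr E$ for the set of $b=(p_2,p_6,p_8,p_{12})\in\Z^4$ for which the projective plane quartic
\[
C_b\colon\ y^4+p_2xy^2+p_6y^2=x^3+p_8x+p_{12}
\]
is smooth. The Prym variety $P_b$ of the involution $y\mapsto -y$ is an abelian surface with a polarization $\rho\colon P_b\to P_b^\vee$ of type $(1,2)$. Let $\hat\rho\colon P_b^\vee\to P_b$ be the isogeny with $\hat\rho\rho=[2]$. Put $\height(b)=\max|p_i|^{1/i}$, and let $\E_X$ denote the mean over the $b\in\mathscr E$ of height less than $X$. Laga \cite[Theorems 1.1 and 1.2]{La} proved that
\begin{equation}\label{eq:laga}
\lim_{X\to\infty}\E_X\,\#\Sel_\rho P_b=3,\qquad \limsup_{X\to\infty}\E_X\,\#\Sel_2P_b\le5,
\end{equation}
and deduced that the average rank of $P_b$ is at most $5/2$. The first mean is the one predicted by the model of Poonen and Rains \cite{PR}. It is taken over roughly $X^{28}$ surfaces, and we ask how few surfaces are needed to see it.

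Apart from \cite{La}, the closest earlier results concern elliptic curves. Bhargava and Shankar \cite{BS} found the average size of the $2$-Selmer group, and Shankar and Taniguchi \cite{ST} found a secondary term. Bhargava, Shankar and Swaminathan \cite{BSS1,BSS2} bounded the second moment by $15$, and Bortolussi \cite{Bo} studies the fibres of typical elliptic surfaces. For isogeny Selmer groups in other families, see Koymans and Smith \cite{KS} and Oller \cite{Ol}.

\subsection{Statement of results}

Let $\ee=(0,1,0,0)$, so that passing from $b$ to $b+t\ee$ adds $t$ to $p_6$. For $b\notin\mathscr E$ we declare all Selmer groups to be trivial.

\begin{theorem}\label{thm:short}
Let $L=L(X)\le X^6$ be any integer-valued function tending to infinity. Then
\[
\lim_{X\to\infty}\E_X\,\Bigl|\frac1L\sum_{t=1}^{L}\#\Sel_\rho P_{b+t\ee}-3\Bigr|=0.
\]
\end{theorem}

This contains the first statement of \eqref{eq:laga}. The hypothesis $L\to\infty$ cannot be weakened: by Theorem \ref{thm:every} below, the conclusion fails for bounded $L$.

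The average $3$ also survives when we prescribe the size of the other Selmer group.

\begin{theorem}\label{thm:indep}
Let $\Psi\colon\Z_{\ge1}\to\R$ satisfy $\Psi(n)=O(n)$. Then
\[
\lim_{X\to\infty}\E_X\,(\#\Sel_\rho P_b-3)\,\Psi(\#\Sel_{\hat\rho}P_b^\vee)=0,
\]
and the same holds with the two groups interchanged. In particular, $\#\Sel_\rho P_b\cdot\#\Sel_{\hat\rho}P_b^\vee$ has average exactly $9$.
\end{theorem}

For the $2$-Selmer group we go beyond the first moment.

\begin{theorem}\label{thm:moments}
\begin{enumerate}
\item There is a $\kappa>1$ such that $\E_X(\#\Sel_2P_b)^\kappa$ is bounded.
\item There is a subset of $\mathscr E$ of density one on which $(\#\Sel_2P_b)^2$ has bounded average.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:every}
For all integers $j,k\ge0$, the set of $b\in\mathscr E$ with $\dim_{\F_2}\Sel_\rho P_b=j$ and $\dim_{\F_2}\Sel_{\hat\rho}P_b^\vee=k$ has positive lower density. So does the set of $b$ with $\dim_{\F_2}\Sel_2P_b=j$.
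\end{theorem}

These theorems have the following consequences for Mordell--Weil ranks.

\begin{corollary}\label{cor:rank}
We have $\limsup_{X\to\infty}\E_X\rk P_b\le 11/6$. The surfaces of rank $0$ have positive lower density, and those of rank at least $r$ have upper density $O(4^{-r})$.
\end{corollary}

\subsection{Methods}

The Galois module $P_b[\rho]$ is determined by a cubic $g_b=x^3+Ax+B$ with $A\ll H^2$ and $B\ll H^3$, where $H=X^4$. By \cite{La}, elements of $\Sel_\rho P_b$ are classes of binary quartic forms with resolvent $g_b$. About $H^2$ values of $b$ give the same cubic. Our starting point is that, as $b$ runs through these values, $g_{b+\ee}-g_b$ fills out some residue classes in a box of size $H^{1/2}\times H^{3/2}$. A variance computation then reduces Theorem \ref{thm:short} to counting quartics whose resolvent lies in such a box.

These quartics lie in a tube of radius $H^{-1/2}$ around a $\mathrm{PGL}_2(\R)$-orbit, which is too thin for the usual geometry of numbers. We count them for almost all boxes by Poisson summation and stationary phase, using the curvature of the orbits. The passage from lattice points to Selmer elements follows \cite{BS,La}, and the bound of \cite{BSS1} lets us discard sets of small density. The form of Theorem \ref{thm:short} is modelled on the theorem of Matom\"aki and Radziwi\l\l{} \cite{MaR}, but the proofs are unrelated.

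Theorem \ref{thm:moments} uses a second feature of the family: suitably normalized, the cubics attached to $\rho$ and $\hat\rho$ differ by the square of a linear polynomial. We exploit this by the Fourier method familiar from S\'ark\"ozy's theorem \cite{Sa} and from $\ell^p$-improving inequalities for the squares \cite{HLY}. Theorem \ref{thm:every} combines the twisting argument of Mazur and Rubin \cite{MR} with an equidistribution statement of the kind proved by Bhargava and Gross \cite[\S12]{BG}. For the rank bound, the gap between the averages $9$ and $5$ forces the Cassels--Tate pairing to be nonzero for many $b$.

We do not determine the distribution of $\Sel_\rho P_b$, nor the value of the second moment of $\#\Sel_2P_b$. We are also unable to remove the exceptional set from Theorem \ref{thm:moments}(2).

\subsection{Organization}

In \S\ref{sec:orbits} we collect the results that we use from the literature. In \S\ref{sec:count} we count orbits in short boxes, and in \S\ref{sec:bilinear} we prove the bilinear estimates. The results of the introduction are proved in \S\ref{sec:proofs}.

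\subsection{Notation}

Throughout, $H=X^4$ and $e(t)=e^{2\pi it}$. We identify $f=x^3+Ax+B$ with $(A,B)$. For a monic separable cubic $h$, we write $\Delta(h)$ for its discriminant and $M_h$ for the $2$-torsion of $y^2=h(x)$. Given a set $S$ of places, an integral cubic $h$ is \emph{$S$-good} if $p^2\nmid\Delta(h)$ for all $p\notin S$.

We put $\lambda\cdot b=(\lambda^ip_i)_i$. The \emph{rescalings} of $b$ and $f$ are $X^{-1}\cdot b$ and $(A/H^2,B/H^3)$. We write $b=O(X)$ or $f=O(H)$ when the rescaling lies in a fixed bounded set. A \emph{test function} of $b\in\Z^4$ or of $f\in\Z^2$ is a finite sum of products of a periodic function and a smooth compactly supported function of the rescaling. A \emph{region} is the set of $b\in\mathscr E$ that lie in a fixed periodic set and whose rescaling lies in a fixed bounded set with boundary of measure zero.

\section{Orbit parametrization}\label{sec:orbits}

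\subsection{Binary quartic forms}\label{sub:quartics}

Let $\V$ be the space of binary quartic forms, with the usual twisted action of $\G=\mathrm{PGL}_2$ and the invariants $I,J$ of \cite{BS}. Put $\pi(q)=(-I(q)/3,-J(q)/27)$. We recall some facts from \cite[\S3]{BS} and \cite[\S4]{PR}.

Let $k$ be a field of characteristic zero and let $f\in k^2$ have $\Delta(f)\ne0$. Then $\pi^{-1}(f)$ is a single geometric orbit, with stabilizer $M_f$. Its $\G(k)$-orbits correspond to the zeros of a quadratic form
\[
Q\colon\HH^1(k,M_f)\to\mathrm{Br}(k),
\]
and the trivial class corresponds to the quartics with a root in $\mathbb P^1(k)$. The polar form of $Q$ is the cup product given by the Weil pairing. The form $Q$ is unchanged when $(A,B)$ is replaced by $(\lambda^2A,\lambda^3B)$. A subgroup is \emph{isotropic} if $Q$ vanishes on it.

Suppose that $p\ge5$, $f\in\Z_p^2$ and $p^2\nmid\Delta(f)$. Then the Kummer image of $y^2=f(x)$ is the unramified subgroup of $\HH^1(\Q_p,M_f)$. Its elements correspond bijectively to the $\G(\Z_p)$-orbits of integral quartics above $f$, and the stabilizer in $\G(\Q_p)$ of such a quartic lies in $\G(\Z_p)$ \cite[Proposition 3.18]{BS}.

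We use two tail estimates \cite[Proposition 3.16 and Theorem 2.13]{BS}. For every $\eps>0$ there is a finite set $S$ such that, for large $H$:
\begin{itemize}
\item[(T1)] at most $\eps H^5$ integral cubics $f=O(H)$ fail to be $S$-good;
\item[(T2)] at most $\eps H^5$ orbits of $\G(\Z)$ on irreducible integral quartics lie above these cubics.
\end{itemize}

\subsection{The local conditions}

\begin{proposition}[Laga]\label{prop:laga}
There are an integer $N$ divisible by $6$ and a polynomial map $b\mapsto\hat b$ over $\Z$, commuting with scaling and satisfying $\hat{\hat b}=18\cdot b$, with the following properties. Put $f_b=(p_8,p_{12})$ and $g_b=f_{\hat b}$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:g}
g_b=\Bigl(3^8\bigl(16p_8+8p_2p_6-\tfrac13p_2^4\bigr),\ 3^{12}\bigl(-64p_{12}-16p_6^2+\tfrac83p_2^3p_6+\tfrac{16}3p_2^2p_8-\tfrac2{27}p_2^6\bigr)\Bigr).
\end{equation}
The polynomials $\Delta(f_b)$ and $\Delta(g_b)$ are coprime and absolutely irreducible. The curve $C_b$ is smooth exactly when both are nonzero, and $P_b$ has good reduction at every $p\nmid N\Delta(f_b)\Delta(g_b)$.
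\item We have $(P_{\hat b},\rho)\simeq(P_b^\vee,\hat\rho)$. Moreover $P_b^\vee[\hat\rho]\simeq M_{f_b}$, as group schemes over the parameter space of smooth curves.
\item For each place $v$, the image $\Loc_v(b)\subset\HH^1(\Q_v,M_{f_b})$ of the $\hat\rho$-descent map is isotropic, of order $|2|_v^{-1}\#M_{f_b}(\Q_v)$.
\item If $b\in\mathscr E$, $p\nmid N$ and $p^2\nmid\Delta(f_b)$, then $\Loc_p(b)$ is the unramified subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
In \cite{La}, see \S\S3.4, 3.6 and 5.1 for the first two parts, Theorem 4.14 and Corollary 7.2 for the third, and Corollary 5.20 for the fourth.
\end{proof}

The group $\Loc_v(b)$ is locally constant in $b$ for the $v$-adic topology, because having a $\Q_v$-point is an open and closed condition in a smooth proper family of torsors. We write
\[
s(b)=\#\Sel_{\hat\rho}P_b^\vee,\qquad\text{so that}\qquad s(\hat b)=\#\Sel_\rho P_b,\quad s(\hat{\hat b})=s(b).
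\]
The exact sequence
\begin{equation}\label{eq:exact}
M_{f_b}(\Q)\to\Sel_\rho P_b\to\Sel_2P_b\to\Sel_{\hat\rho}P_b^\vee
\end{equation}
gives $\#\Sel_2P_b\le s(b)s(\hat b)$. The map $b\mapsto\hat b$ has a polynomial inverse over $\Q$, so it sends regions bijectively onto regions. Any given cubic equals $f_b$, or $g_b$, for only $O(H^2)$ values of $b=O(X)$. Note that $X^{28}=H^7$. From now on, every finite set $S$ of places contains $\infty$ and the primes dividing $N$.

\subsection{A majorant}

For a monic separable $h\in\Z[x]$ of degree $3$, let $\sigma(h)$ be the order of the $2$-Selmer group of $y^2=h(x)$. Let $\omega(h)$ be the number of primes with $p^2\mid\Delta(h)$, and put $\N(h)=4^{\omega(h)}\sigma(h)$. Inseparable cubics are omitted from all sums involving these functions.

Bhargava, Shankar and Swaminathan prove that the second moment of $\sigma$ is at most $15$ \cite[Theorem 1.1]{BSS1}. This remains true under congruence conditions and conditions on the rescaled coefficients \cite[Theorem 2.1]{BSS2}. They count minimal equations. Summing over the scaling factor that makes an equation minimal, we obtain
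\begin{equation}\label{eq:bss}
\sum_{f=O(H)}\sigma(f)^2\ll H^5,\qquad \sum_fw(f)\min(\sigma(f)^2,K)\le(15+o(1))\sum_fw(f)
\end{equation}
for each fixed $K$ and each test function $w\ge0$.

\begin{lemma}\label{lem:majorant}
\begin{enumerate}
\item Consider a subgroup of $\HH^1(\Q,M_h)$ defined by local conditions. Suppose that for $p\notin S$ the condition has order at most $4$, and that it is the unramified subgroup if also $p^2\nmid\Delta(h)$. Then the subgroup has order $O_S(\N(h))$.
\item For $1\le r<2$ we have $\sum_{f=O(H)}\N(f)^r\ll_rH^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes that are trivial at $S$ and at all primes with $p^2\mid\Delta(h)$ form a subgroup of index $O_S(4^{\omega(h)})$. They lie in the $2$-Selmer group of $y^2=h(x)$. This proves the first part.

For the second, by \eqref{eq:bss} and H\"older's inequality it suffices to bound the mean of $C^{\omega(f)}$ for each fixed $C\ge1$. Let $d$ be the product of the smallest $\lfloor\omega(f)/4\rfloor$ primes with $p^2\mid\Delta(f)$. Since $\Delta(f)\ll H^6$, we have $d\le H$ for large $H$. If $d$ has $n$ prime factors, then $\omega(f)\le4n+3$, and the number of $f=O(H)$ with $d^2\mid\Delta(f)$ is at most $O(1)^{n+1}H^5/d^2$. The resulting sum over $d$ converges.
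\end{proof}

In particular $s(b)\ll\N(f_b)$. Taking $r=3/2$, we see that for any set $Z$ of at most $\eps X^{28}$ points $b=O(X)$,
\begin{equation}\label{eq:ui}
\sum_{b\in Z}\bigl(s(b)+s(\hat b)\bigr)\ll\eps^{1/3}X^{28}.
\end{equation}

\section{Counting integral orbits in short boxes}\label{sec:count}

\subsection{Lattice points near an orbit}

Identify $\V(\R)$ with $\R^5$. For $k\in L^1(\R^2)$ put $k_H(y)=H^3k(H^{3/2}y)$. After rescaling, a box of size $H^{1/2}\times H^{3/2}$ becomes a square of side $H^{-3/2}$, so convolution with $k_H$ averages over boxes of the size that we need.

\begin{proposition}\label{prop:lattice}
Let $\psi\in C_c(\R^5)$, and let $\Lambda$ be a coset of $M\Z^5$ for some $M>0$. Define measures on $\R^2$ by
\[
\mu_H=(M/H)^5\sum_{q\in\Lambda}\psi(q/H)\,\delta_{\pi(q/H)},\qquad\mu=\pi_*(\psi\,dq).
\]
Then $\|(\mu_H-\mu)*k_H\|_{L^1}\to0$ as $H\to\infty$, for every $k\in L^1(\R^2)$.
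\end{proposition}

\begin{proof}
\emph{Curvature.} For $\theta\in\R^2$ put $\pi_\theta=\theta\cdot\pi$. For each $x\in\R^5$, the determinant of $\Hess\pi_\theta(x)$ is a binary quintic form in $\theta$. We claim that its discriminant is not identically zero in $x$. Write a quartic as $\sum\binom4iq_iT_0^{4-i}T_1^i$. The components of $\pi$ are nonzero multiples of
\[
I_0=q_0q_4-4q_1q_3+3q_2^2,\qquad J_0=q_0q_2q_4+2q_1q_2q_3-q_0q_3^2-q_1^2q_4-q_2^3.
\]
At $T_0^4+T_1^4$, the Hessian determinant of $\theta_1I_0+\theta_2J_0$ is $8\theta_1(\theta_2^2-4\theta_1^2)(\theta_2^2-3\theta_1^2)$. This has distinct roots, which proves the claim.

By approximation in $L^1$, we may assume that $\psi$ is smooth and that its support $Y$ avoids the zeros of this discriminant. We may also assume that $\hat k$ is smooth and compactly supported. A member of corank at least $2$ in a pencil of matrices gives a multiple root of the determinant. So, by compactness, the following hold uniformly for $x\in Y$ and $|\theta|=1$:
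\begin{itemize}
\item[(a)] four eigenvalues of $\Hess\pi_\theta(x)$ have absolute value $\asymp1$;
\item[(b)] $\int_{|\theta|=1}(1+\tau|\det\Hess\pi_\theta(x)|)^{-1}d\theta\ll\tau^{-1}\log\tau$ for $\tau\ge2$.
\end{itemize}

\emph{Localization.} Fix $\varphi\in C_c^\infty(\R^5)$ with integral $1$, and put $\varphi_x(y)=H^{5/2}\varphi(H^{1/2}(y-x))$. Then $\int\psi(x)\varphi_x\,dx$ has bounded support and converges uniformly to $\psi$. Let $\nu_x$ be the measure $\mu_H-\mu$ formed with $\varphi_x$ in place of $\psi$. It suffices to show that $\int_Y\|\nu_x*k_H\|_{L^1}dx\to0$.

The measure $\nu_x$ has bounded total variation and is supported in a disc of radius $\asymp H^{-1/2}$. Outside the concentric disc of twice the radius, $\nu_x*k_H$ has $L^1$-norm $o(1)$. Inside it we apply Cauchy--Schwarz and Plancherel, and write the frequency as $H\tau\theta$ with $|\theta|=1$. Because $\hat k$ has compact support, only $\tau\ll H^{1/2}$ occurs. We are reduced to proving that
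\begin{equation}\label{eq:variance}
H\int_0^{O(H^{1/2})}\int_{|\theta|=1}\int_Y|\hat\nu_x(H\tau\theta)|^2\,dx\,d\theta\,\tau\,d\tau\longrightarrow0.
\end{equation}

\emph{Poisson summation.} Apply Poisson summation to the sum over $\Lambda$. The zero frequency cancels the continuous part of $\nu_x$. Substituting $y=x+H^{-1/2}z$ and expanding the cubic polynomial $\pi_\theta$, we get
\[
|\hat\nu_x(H\tau\theta)|\le\sum_{0\ne n\in M^{-1}\Z^5}\Bigl|\int\varphi_1(z)\,e\Bigl(H^{1/2}(\tau\nabla\pi_\theta(x)-n)\cdot z+\tfrac\tau2\,z^{t}\Hess\pi_\theta(x)z\Bigr)dz\Bigr|.
\]
The cubic term of the phase has coefficients $O(\tau H^{-1/2})=O(1)$ and has been absorbed into $\varphi_1$. Thus $\varphi_1$ stays in a bounded subset of $C_c^\infty(\R^5)$.

Put $\lambda=C(\tau+H^{1/100})H^{-1/2}$, with $C$ a large constant. By repeated integration by parts, the terms with $|\tau\nabla\pi_\theta(x)-n|>\lambda$ contribute $O(H^{-10})$ in total, which is negligible. There are $O(1)$ other terms, and none if $\tau$ is less than a small constant $c>0$. Diagonalizing the Hessian and applying stationary phase bounds each of them by $O(\prod_i(1+\tau|\kappa_i|)^{-1/2})$, where the $\kappa_i$ are the eigenvalues. By (a), their sum has squared absolute value
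\begin{equation}\label{eq:stationary}
\ll\tau^{-4}\bigl(1+\tau|\det\Hess\pi_\theta(x)|\bigr)^{-1}.
\end{equation}
By (b), the range $\tau\ge H^{2/5}$ therefore contributes to \eqref{eq:variance} at most
\[
O\Bigl(H\int_{H^{2/5}}^\infty\tau^{-4}\log\tau\,d\tau\Bigr)=O(H^{-1/5}\log H).
\]

For $c\le\tau\le H^{2/5}$ we use the fact that few $x$ admit such a term. By (a), near each point $(x,\theta)$ some four coordinates of $x\mapsto\nabla\pi_\theta(x)$ form a submersion to $\R^4$. Locally, this map pushes Lebesgue measure forward to a measure of bounded density. For a term to be present, these four coordinates must lie in one of $O(\tau^4)$ balls of radius $\lambda/\tau$. By compactness, the set of such $x\in Y$ has measure $O(\lambda^4)$, uniformly in $\theta$. Using \eqref{eq:stationary}, this range contributes
\[
\ll H\int_c^{H^{2/5}}H^{-2}\bigl(1+H^{1/100}/\tau\bigr)^4\tau\,d\tau\ll H^{-1/5}.
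\]
This proves \eqref{eq:variance}.
\end{proof}

\subsection{Selmer elements in short boxes}

For a function $F$ on $\Z^2$ put $\|F\|=H^{-5}\sum_f|F(f)|$. Given $m\ge1$ and $\eta>0$, let $\Av_{m,\eta}F(f)$ be the mean of $F(f+m(i,j))$ over the integers $0\le i<\eta H^{1/2}$ and $0\le j<\eta H^{3/2}$. Clearly $\|\Av_{m,\eta}F\|\le\|F\|$.

A \emph{local datum} consists of a finite set $S$ and, for each $v\in S$, the following objects:
\begin{itemize}
\item an open set $\Omega_v$ of cubics with $\Delta\ne0$, which for finite $v$ is a compact subset of $\Z_v^2$;
\item a function $\chi_v$, which lies in $C_c^\infty(\Omega_v)$ if $v=\infty$ and is the indicator function of $\Omega_v$ otherwise;
\item a locally constant family of isotropic subgroups $\mathcal K_v(f)\subset\HH^1(\Q_v,M_f)$ for $f\in\Omega_v$, of order $\iota_v^{-1}|2|_v^{-1}\#M_f(\Q_v)$ for a constant $\iota_v$.
\end{itemize}
At the real place we always use the rescaling of $f$. Put $\chi=\prod\chi_v$ and $\iota=\prod\iota_v$. Let $n(f)$ be the number of classes in $\HH^1(\Q,M_f)$ that lie in $\mathcal K_v(f)$ for $v\in S$ and are unramified outside $S$. The \emph{discrepancy} of the datum is the function
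\[
F(f)=\chi(f)\,1_{S\text{-good}}(f)\,\bigl(n(f)-1-2/\iota\bigr).
\]
By Lemma \ref{lem:majorant}, $\||F|^{3/2}\|$ is bounded.

\begin{proposition}\label{prop:boxes}
The discrepancy $F$ of a local datum satisfies $\|\Av_{m,\eta}F\|\to0$ for all fixed $m$ and $\eta$.
\end{proposition}

\begin{proof}
Give $\G(\mathbb A)$ the Tamagawa measure, so that $\G(\Q)\backslash\G(\mathbb A)$ has volume $2$ and $\G(\Z_p)$ has volume $1-p^{-2}$. The group $\G(\Q_v)$ acts properly on the quartics of nonzero discriminant. So for $v\in S$ there is a $\phi_v\in C_c(\V(\Q_v))$, locally constant if $v$ is finite, with the following orbital integrals. The integral $\int_{\G(\Q_v)}\phi_v(\gamma^{-1}q)\,d\gamma$ equals $\chi_v(\pi(q))$ if the class of $q$ lies in $\mathcal K_v(\pi(q))$, and it is zero otherwise.

Let $S'\supset S$ be a large finite set. For $p\notin S$, let $\phi_p$ be $(1-p^{-2})^{-1}$ times the indicator function of $\V(\Z_p)$, restricted to the set where $p^2\nmid\Delta$ if $p\in S'$. Put $\phi=\prod\phi_v$. For irreducible $S$-good $f$, unfolding and \S\ref{sub:quartics} give
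\begin{equation}\label{eq:unfold}
\chi(f)(n(f)-1)=\int_{\G(\Q)\backslash\G(\mathbb A)}\sum_q\phi(\gamma^{-1}q/H)\,d\gamma.
\end{equation}
Here $q$ runs over the rational quartics above $f$ with no rational root, and division by $H$ affects only the real component.

Let $\mathcal C$ be a large compact subset of the quotient. For every $f$, define $R(f)$ by the right side of \eqref{eq:unfold}, but integrating only over $\mathcal C$ and summing over all rational $q$ above $f$. We claim that, for any $\eps>0$, sufficiently large $\mathcal C$ and $S'$ give
\begin{equation}\label{eq:R}
\limsup_{H\to\infty}\|R-\chi\,1_{S\text{-good}}(n-1)\|\le\eps.
\end{equation}
Note that $\phi$ is bounded and has bounded support, uniformly in $S'$. There are three sources of error.
\begin{itemize}
\item Reducible cubics have density zero, so their contribution to the second function is negligible by Lemma \ref{lem:majorant}. Quartics with a rational root or a reducible resolvent have density zero by Hilbert's irreducibility theorem, so their contribution to $R$ is negligible.
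\item For $\gamma$ in a Siegel set, with torus parameter $t\gg1$, the quartics in \eqref{eq:unfold} have bounded denominators and coefficients of size at most $O(Ht^{-4}),O(Ht^{-2}),\dots,O(Ht^4)$. The first coefficient is nonzero, so there are $O(H^5)$ of them, uniformly in $\gamma$. The complement of $\mathcal C$ therefore contributes at most a constant times its volume.
\item If $R(f)\ne0$ and $f$ is not $S$-good, then $f$ is not $S'$-good. After clearing denominators, the irreducible quartics above such $f$ are controlled by (T2).
\end{itemize}
This proves \eqref{eq:R}.

By the change of variables formula \cite[\S3.4]{BS}, there is a $c\in\Q^\times$ such that the density of $\pi_*(\phi_v\,dq)$ at $f$ is $|c|_v/\#M_f(\Q_v)$ times the sum of the orbital integrals above $f$. Take $S'$ to contain the primes where $c$ is not a unit, and put $\chi'=\chi\prod_{p\in S'\setminus S}1_{p^2\nmid\Delta}$. By the product formula, the pushforward of $\phi(\gamma^{-1}q)\,dq$ to $\R^2\times\hat\Z^2$ has density
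\[
\iota^{-1}\chi'\prod_{p\notin S'}d_p
\]
for every $\gamma$. Here $d_p\ge0$ has integral $(1-p^{-2})^{-1}$ and equals $1$ where $p^2\nmid\Delta$. Hence $\int|d_p-1|=O(p^{-2})$. So for large $\mathcal C$ and $S'$, the product of this density with $\vol(\mathcal C)$ is within $\eps$ of $2\chi'/\iota$ in $L^1$.

Now fix $\gamma$. The finite part of $\phi(\gamma^{-1}q)$ is a linear combination of indicator functions of lattice cosets, on each of which $\pi(q)$ is constant modulo $m$. Apply Proposition \ref{prop:lattice} to each coset, with $k$ the normalized indicator function of $[-m\eta,0]^2$. Rounding the sides of the box to multiples of $m$ changes $k$ by $o(1)$ in $L^1$. After rounding, the convolution is constant on the cells of a grid of mesh $m$ in the original coordinates, and it computes $\Av_{m,\eta}$ on the relevant residue class.

Integrate over $\mathcal C$ using dominated convergence. We find that $\Av_{m,\eta}R$ agrees, up to $o(1)$ in norm, with $\vol(\mathcal C)$ times the above density averaged over residue classes modulo $m$. Therefore
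\[
\limsup_{H\to\infty}\|\Av_{m,\eta}(R-2\chi'/\iota)\|\le\eps.
\]
Finally, (T1) gives $\limsup\|\chi'-\chi1_{S\text{-good}}\|\le\eps$ for large $S'$. Together with \eqref{eq:R}, these bounds prove the proposition.
\end{proof}

\subsection{Returning to the Prym family}

For a finite set $\mathcal P$ of primes, let $s_{\mathcal P}(b)$ be the number of elements of $\Sel_{\hat\rho}P_b^\vee$ that are trivial at every $p\in\mathcal P$. Thus $s_\emptyset=s$.

\begin{lemma}\label{lem:decomp}
Let $\mathcal R$ be a region on which $\#\Loc_p(b)=2$ for all $p\in\mathcal P$. Put $D=1_{\mathcal R}\cdot(s_{\mathcal P}-1-2^{1-\#\mathcal P})$. For each $\eps>0$ there are finitely many test functions $w_j$ and discrepancies $F_j$ such that
\[
\limsup_{X\to\infty}X^{-28}\sum_b\Bigl|D(b)-\sum_jw_j(b)F_j(f_b)\Bigr|\le\eps.
\]
Moreover $\sum_bD(b)=o(X^{28})$.
\end{lemma}

\begin{proof}
Choose a large $S$ containing $\mathcal P$ and the primes involved in the congruence conditions of $\mathcal R$. By (T1) and \eqref{eq:ui}, the $b$ for which $f_b$ is not $S$-good contribute at most $\eps/2$. The region corresponds to a subset of $\R^4\times\prod_{p\in S}\Z_p^4$. Choose a compact subset of its interior that has nearly full measure and avoids the discriminant locus at each place of $S$. Cover it by finitely many product neighbourhoods on which the groups $\Loc_v(b)$, $v\in S$, depend only on $f_b$.

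Each neighbourhood gives a local datum, with $\mathcal K_v=0$ for $v\in\mathcal P$ and $\mathcal K_v=\Loc_v$ otherwise. Its constant $\iota$ equals $2^{\#\mathcal P}$. Let $(w_j)$ be a subordinate partition of unity on the compact set, and choose the functions $\chi_j$ so that $\chi_j(f_b)=1$ on the support of $w_j$. When $f_b$ is $S$-good we have $\sum_jw_j(b)F_j(f_b)=D(b)\sum_jw_j(b)$. The first assertion now follows from \eqref{eq:ui}.

The sum of $w_j(b)$ over $(p_2,p_6)$ is $H^2(\bar w(f)+o(1))$, uniformly in $f$, for a test function $\bar w$. If $m$ is a period of $\bar w$, then $\sum\bar wF_j=\sum\bar w\,\Av_{m,\eta}F_j+O(m\eta H^5)$. Apply Proposition \ref{prop:boxes} and let $\eta\to0$ to obtain the second assertion.
\end{proof}

Applying the lemma to the image of a region under $b\mapsto\hat b$ gives the same statements for $\Sel_\rho P_b$, with $g_b$ in place of $f_b$.

\section{A bilinear estimate}\label{sec:bilinear}

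Put $h_b=x^3+16p_8x+64p_{12}$ and $\ell_b=p_2x+4p_6$. Completing the cube in $h_b+\ell_b^2$ gives a cubic $(A',B')$, and \eqref{eq:g} says that $g_b=(3^8A',-3^{12}B')$. So $h_b$ and $h_b+\ell_b^2$ define the same Galois modules as $f_b$ and $g_b$ respectively, and their discriminants agree with those of $f_b$ and $g_b$ up to powers of $2$ and $3$. Lemma \ref{lem:majorant} gives
\begin{equation}\label{eq:product}
s(b)s(\hat b)\ll\N(h_b)\,\N(h_b+\ell_b^2).
\end{equation}

Let $\mathcal H$ be the set of integral cubics $x^3+h_1x^2+h_2x+h_3$ with $|h_i|\le C_0H^i$, where $C_0$ is a large constant. For real functions supported on $\mathcal H$, put $\|F\|_r=(H^{-6}\sum|F|^r)^{1/r}$ and
\[
\mathcal B(F,F')=H^{-8}\sum_h\ \sum_{|u|\le H^{1/2},\ |v|\le5H^{3/2}}F(h)\,F'\bigl(h+(ux+v)^2\bigr).
\]
The map $(b,t)\mapsto(h_b(x+t),\ell_b(x+t))$ is injective. Letting $t$ run over $0\le t<H$, we see that
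\begin{equation}\label{eq:transfer}
\E_X\,F(h_b)F(h_b+\ell_b^2)\ll\mathcal B(F1_{\mathcal H},F1_{\mathcal H})
\end{equation}
for every $F\ge0$ that is invariant under $h(x)\mapsto h(x+1)$.

By Fourier inversion on $\Z^3$, we have $\mathcal B(F,F')=H^{-6}\int_{(\R/\Z)^3}\hat F\,\overline{\hat F'}\,\Theta$, where $\hat F(\alpha)=\sum F(h)e(\alpha\cdot h)$ and
\[
\Theta(\alpha)=H^{-2}\sum_{u,v}e(\alpha_1u^2+2\alpha_2uv+\alpha_3v^2).
\]

\begin{lemma}\label{lem:weyl}
There is a constant $C$ with the following property. If $0<\delta<1/2$ and $|\Theta(\alpha)|>\delta$, then for $i=1,2,3$ there is a positive integer $n_i\le\delta^{-C}$ with $\|n_i\alpha_i\|_{\R/\Z}\le\delta^{-C}H^{-i}$. In particular, the set of such $\alpha$ has measure $O(\delta^{-6C}H^{-6})$.
\end{lemma}

\begin{proof}
We may assume that $\delta\ge H^{-1/100}$, since otherwise the conclusion is trivial for large $C$. For some $v$, the sum over $u$ has size $\gg\delta H^{1/2}$. Weyl's inequality, in the form \cite[Proposition 4.3]{GT}, gives the claim for $\alpha_1$. The same argument applies to $\alpha_3$. Cauchy--Schwarz in $v$ shows that $\|2\alpha_2c\|_{\R/\Z}\ll\delta^{-2}H^{-3/2}$ for $\gg\delta^2H^{1/2}$ integers $|c|\le2H^{1/2}$. Vinogradov's lemma \cite[Lemma 3.2]{GT} then gives the claim for $\alpha_2$.
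\end{proof}

\begin{proposition}\label{prop:moments}
There are constants $\kappa>1$ and $C_1$ such that
\[
\E_X\bigl(s(b)s(\hat b)\bigr)^\kappa\ll1,\qquad\limsup_{X\to\infty}\E_X\min\bigl(s(b)^2s(\hat b)^2,K\bigr)\le C_1\quad\text{for every }K\ge1.
\]
\end{proposition}

\begin{proof}
Put $d=6C+1$. Lemma \ref{lem:weyl} gives $\int|\Theta|^d\ll H^{-6}$. Define $r<2$ by $2/r=1+1/d$. The H\"older and Hausdorff--Young inequalities give
\[
|\mathcal B(F,F)|\ll H^{-6}\cdot H^{-6/d}\cdot H^{12/r}\|F\|_r^2=\|F\|_r^2.
\]
Choose $1<\kappa<2/r$. Completing the cube and multiplying the coefficients by $(3^4,3^6)$ maps $\mathcal H$ to integral cubics $f=O(H)$, with fibres of size $O(H)$. So $\|\N^\kappa1_{\mathcal H}\|_r$ is bounded by Lemma \ref{lem:majorant}. The first estimate follows from \eqref{eq:product} and \eqref{eq:transfer}.

For the second, fix $K$. By (T1), we can choose $S$ so that $f_b$ and $g_b$ are both $S$-good outside a set of upper density $1/K$. Let $\omega_S(h)$ count the $p\in S$ with $p^2\mid\Delta(h)$, and put $F=16^{\omega_S}\min(\sigma^2,K)1_{\mathcal H}$. By \eqref{eq:product} and \eqref{eq:transfer}, it suffices to bound $\limsup\mathcal B(F,F)$ independently of $K$ and $S$.

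Given $\delta$, let $m$ be divisible by every positive integer up to $\delta^{-C}$ and by $p^2$ for each $p\in S$. Divide $\mathcal H$ into cells, each the intersection of a residue class modulo $m$ with a box of sides $\asymp\eta H^i$. Let $F^\sharp$ be obtained by averaging $F$ on each cell. When $|\Theta(\alpha)|>\delta$, the function $e(\alpha\cdot h)$ varies by $O(\eta\delta^{-C})$ on each cell. For the remaining $\alpha$ we use Parseval's identity. This gives
\[
\mathcal B(F,F)-\mathcal B(F^\sharp,F^\sharp)\ll_{K,S}\delta+\eta\delta^{-7C},
\]
which we make arbitrarily small by choosing first $\delta$ and then $\eta$.

The function $\omega_S$ is constant on each cell. Under the above map $h\mapsto f$, a smooth majorant of a cell pushes forward to $H(w(f)+o(1))$ for a test function $w$. So \eqref{eq:bss} gives $F^\sharp\le(15+o(1))16^{\omega_S}$. By Cauchy--Schwarz,
\[
\limsup\mathcal B(F^\sharp,F^\sharp)\ll\limsup\|F^\sharp\|_2^2\ll\prod_p\bigl(1+O(p^{-2})\bigr),
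\]
with constants independent of $K$ and $S$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The $\rho$-Selmer group in short intervals}

We prove a version of Theorem \ref{thm:short} for arbitrary sets of shifts.

\begin{theorem}\label{thm:shifts}
For every $\eps>0$ there is an $L_0$ such that every finite set $T\subset\Z$ with $\#T\ge L_0$ satisfies
\[
\limsup_{X\to\infty}X^{-28}\sum_{b\in\Z^4,\ \height(b)<X}\Bigl|\frac1{\#T}\sum_{t\in T}\#\Sel_\rho P_{b+t\ee}-3\Bigr|\le\eps.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:decomp} for $\Sel_\rho$, with $\mathcal P=\emptyset$ and the region $\height(b)<2X$. It then suffices to treat a single test function $w$ and a single discrepancy $F$. We must show that the upper limit of
\begin{equation}\label{eq:target}
X^{-28}\sum_b\Bigl|\frac1{\#T}\sum_{t\in T}w(b+t\ee)F(g_{b+t\ee})\Bigr|
\end{equation}
is small when $\#T$ is large. Implied constants may depend on $w$ and $F$.

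Let $F_K=F\,1_{|F|\le K}$, so that $\|F-F_K\|\ll K^{-1/2}$. Put $F^\flat=F_K-\Av_{m,\eta}F_K$. By Proposition \ref{prop:boxes},
\[
\|F-F^\flat\|\le2\|F-F_K\|+\|\Av_{m,\eta}F\|\ll K^{-1/2}+o(1).
\]
So replacing $F$ by $F^\flat$ changes the upper limit of \eqref{eq:target} by $O(K^{-1/2})$, whatever the values of $m$ and $\eta$. After this replacement, apply Cauchy--Schwarz and expand the square. The diagonal terms contribute $O(K^2/\#T)$. The remaining terms are bounded by the largest absolute value of
\[
\Sigma_d=X^{-28}\sum_bw(b)w(b+d\ee)F^\flat(g_b)F^\flat(g_{b+d\ee}),
\]
where $d$ runs over the nonzero differences of elements of $T$.

Use the coordinates $z=(p_2,\,p_2^3-12p_6)$ and $g=g_b$. This change of variables respects the weights and has a polynomial inverse over $\Q$. It therefore identifies $\Z^4$ with a periodic subset of $\Z^4$. By \eqref{eq:g},
\begin{equation}\label{eq:shift}
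g_{b+d\ee}=g+8d\bigl(3^8z_1,\ 3^{11}(z_2-6d)\bigr).
\end{equation}
Let $W(z,g)=w(b)w(b+d\ee)$, extended by zero to $\Z^4$. This function is supported where $z_1\ll H^{1/2}$, $z_2\ll H^{3/2}$ and $g=O(H)$. There is an $m_1$, depending only on $w$, such that
\[
W(z-z',g)-W(z,g)\ll|z_1'|H^{-1/2}+|z_2'|H^{-3/2}\qquad\text{for }z'\in m_1\Z^2.
\]

Choose $m$ divisible by $8\cdot3^{11}dm_1$ for every $d$ that occurs, and take $\eta<1/m$. By \eqref{eq:shift}, adding $m(i,j)$ to $g_{b+d\ee}$ while keeping $g$ fixed amounts to translating $z$ by some $z'\in m_1\Z^2$ with $|z'_1|\le m|i|$ and $|z'_2|\le m|j|$. We move this translation onto $W$ and average over $(i,j)$. For every $g$, this gives
\[
\sum_zW(z,g)F^\flat(g_{b+d\ee})\ll Km\eta H^2.
\]
Hence $\Sigma_d\ll K^2m\eta$. Letting $\eta\to0$, we conclude that the upper limit of \eqref{eq:target} is
\[
O\bigl(K^{-1/2}+K(\#T)^{-1/2}\bigr).
\]
Taking $K=(\#T)^{1/3}$ finishes the proof.
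\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Divide $\{1,\dots,L\}$ into blocks of length $L_0$. Since $L\le X^6$, all the shifted points have height less than $2X$. Theorem \ref{thm:shifts}, with $2X$ in place of $X$, bounds the mean deviation on each block by $O(\eps)$, uniformly in the block. The leftover terms contribute $O(L_0/L)$.
\end{proof}

\subsection{The joint behaviour of the two Selmer groups}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Suppose first that $\Psi$ is bounded. Let $\mathcal R$ be any region, and put $\Phi(b)=1_{\mathcal R}(b)\Psi(s(b))$ and $D(b)=s(\hat b)-3$.

Given $\eps>0$, we claim that there is an $m$ such that, for each fixed $t\in m\Z$, we have $\Phi(b+t\ee)=\Phi(b)$ for all but $(\eps+o(1))X^{28}$ values of $b$. Indeed, the shift does not change $f_b$. By (T1), we can choose $S$ so that $f_b$ is $S$-good for most $b$, and for these $b$ the local conditions outside $S$ do not change. By local constancy, we can choose $m$ so that for most $b$ the conditions at the primes of $S$ do not change either. We also take $m$ to be a period of $\mathcal R$. The real conditions change for only $o(X^{28})$ values of $b$. This proves the claim.

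By \eqref{eq:ui}, for each fixed $L$ and large $X$ we therefore have
\[
\sum_bD(b)\Phi(b)=\sum_b\Phi(b)\cdot\frac1L\sum_{t=1}^LD(b+mt\ee)+O(\eps^{1/3}X^{28}).
\]
Theorem \ref{thm:shifts} shows that the left side is $o(X^{28})$. Applying this to the image of $\mathcal R$ under $b\mapsto\hat b$ interchanges the two Selmer groups.

If $\Psi(n)=O(n)$, replace $\Psi$ by $\Psi1_{n\le K}$. By Proposition \ref{prop:moments}, this changes either mean by $O(K^{1-\kappa})$, so the general case follows. Finally, take $\Psi(n)=n$ and use the fact that $s(b)$ has average $3$ to obtain the value $9$.
\end{proof}

\subsection{Moments of the $2$-Selmer group}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The first part follows from \eqref{eq:exact} and Proposition \ref{prop:moments}. For the second, put $Z(b)=(\#\Sel_2P_b)^2$. By the same proposition, there is a nondecreasing function $K(X)\to\infty$ with $\E_X\min(Z,K(X))\le C_1+1$ for all large $X$. Then $Z$ has bounded average on the set where $Z(b)\le K(\height(b))$. This set has density one, by the first part and Markov's inequality.
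\end{proof}

\subsection{Prescribing the Selmer ranks}

Write $a(b)=\dim\Sel_\rho P_b$ and $\hat a(b)=\dim\Sel_{\hat\rho}P_b^\vee$. Call a prime $p\nmid N\Delta(f_b)\Delta(g_b)$ \emph{suitable} for $b$ if $f_b$ has exactly one root modulo $p$ and $g_b$ has none. Put
\[
b^{(p)}=\sqrt p\cdot b=(pp_2,\,p^3p_6,\,p^4p_8,\,p^6p_{12}).
\]
The isomorphism $(x,y)\mapsto(p^2x,p^{3/2}y)$ shows that $P_{b^{(p)}}$ is the quadratic twist of $P_b$ by $p$. The next lemma adapts an argument of \cite{MR}.

\begin{lemma}\label{lem:twist}
Suppose that $f_b$ and $g_b$ are $S$-good, and that $p\notin S$ is suitable for $b$ and is a square in $\Q_v$ for all $v\in S$. Then $a(b^{(p)})=a(b)$. If every element of $\Sel_{\hat\rho}P_b^\vee$ is trivial at $p$, then $\hat a(b^{(p)})=\hat a(b)+1$. Otherwise $\hat a(b^{(p)})=\hat a(b)-1$.
\end{lemma}

\begin{proof}
Twisting does not change the kernels of $\rho$ and $\hat\rho$. This identification agrees with the one obtained by rescaling the cubics, since the generic module $M_f$ has no nontrivial automorphism. The local conditions agree at $v\in S$, where the twist is trivial. They also agree at $v\notin S\cup\{p\}$, where they are unramified. Since $M_{g_b}(\Q_p)=0$, we have $\HH^1(\Q_p,M_{g_b})=0$. This proves the first claim.

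The space $\HH^1(\Q_p,M_{f_b})$ has dimension $2$. The conditions $\Loc_p(b)$ and $\Loc_p(b^{(p)})$ are isotropic lines, and the first is unramified. We show that the second is ramified. Put $P'=P_{b^{(p)}}$. Frobenius has eigenvalue $1$ on the quotient $M_{f_b}$ of the unramified module $P'[2]$, so there is a nonzero $x\in P'[2](\Q_p)$. If its descent class were unramified, we would have $x=\hat\rho(y)$ for a $4$-torsion point $y$ defined over $\Q_p^{\mathrm{nr}}$. An element of inertia acts as $-1$ on the $4$-torsion, so $\rho(x)=2y=0$. This contradicts $M_{g_b}(\Q_p)=0$.

Now relax the condition at $p$. The conditions at the other places are self-dual, so by Poitou--Tate duality the relaxed Selmer group maps onto a line in $\HH^1(\Q_p,M_{f_b})$. This line is isotropic, by reciprocity for the Brauer group. A nondegenerate quadratic plane over $\F_2$ has at most two isotropic lines, so the image is either $\Loc_p(b^{(p)})$ or $\Loc_p(b)$. These give the two cases of the lemma.
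\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
The geometric monodromy group of the pair $(f_b,g_b)$ is a subgroup of $S_3\times S_3$ that surjects onto both factors. Inertia along the two discriminant divisors gives a transposition in each factor, so the group is all of $S_3\times S_3$. By the Chebotarev theorem over finite fields, the density of $b$ for which $p$ is suitable tends to $\frac12\cdot\frac13$ as $p\to\infty$.

Let $\mathscr E_n$ be the set of $b$ with $|a(b)-j|+|\hat a(b)-k|\le n$. It has positive lower density for large $n$, since $s(b)$ and $s(\hat b)$ have bounded average. Suppose that $n\ge1$ and that $\mathscr E_n$ has lower density $\delta>0$. We show that $\mathscr E_{n-1}$ has positive lower density too.

Choose $S$ so that $f_b$ and $g_b$ are $S$-good outside a set of upper density $\delta/4$. Let $\mathcal P$ consist of $J$ large primes outside $S$, each a square at all places of $S$. By Chebyshev's inequality, the number $J(b)$ of suitable primes in $\mathcal P$ is at least $J/10$ outside a set of density $O(1/J)$.

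For $\xi\in\Sel_{\hat\rho}P_b^\vee$, put $\epsilon_p(\xi)=0$ if $p$ is not suitable. Otherwise put $\epsilon_p(\xi)=1$ if $\xi$ is trivial at $p$, and $\epsilon_p(\xi)=-1$ if it is not. Let $p\ne p'$. On the region where both primes are suitable, Lemma \ref{lem:decomp} shows that $\sum_{\xi\ne0}\epsilon_p(\xi)\epsilon_{p'}(\xi)$ has average $4\cdot\frac12-2-2+2=0$. Hence
\[
\limsup_{X\to\infty}\E_X\sum_{\xi\ne0}\Bigl(\sum_{p\in\mathcal P}\epsilon_p(\xi)\Bigr)^2\le2J.
\]
So outside a set of upper density $2J^{-1/3}$, each of the inner sums has absolute value at most $J^{2/3}$. For suitable $p$, the function $\epsilon_p$ is a character of the Selmer group. The number of suitable primes at which the whole group is trivial is therefore
\[
2^{-\hat a(b)}\sum_\xi\sum_{p\in\mathcal P}\epsilon_p(\xi)=2^{-\hat a(b)}J(b)+O(J^{2/3}).
\]
On $\mathscr E_n$ the dimension $\hat a(b)$ is bounded. So for large $J$ this number is positive, and it is less than $J(b)$ if $\hat a(b)\ge1$. By Lemma \ref{lem:twist}, a twist by a prime of $\mathcal P$ can raise $\hat a$ by one, or lower it by one if it is positive, while leaving $a$ unchanged. The same argument applies with the two isogenies interchanged.

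Thus, for large $J$, every $b\in\mathscr E_n$ outside a set of upper density $\delta/2$ either lies in $\mathscr E_{n-1}$ or has a twist $b^{(p)}\in\mathscr E_{n-1}$ with $p\in\mathcal P$. Each of the finitely many maps $b\mapsto b^{(p)}$ is injective and multiplies heights by $\sqrt p$. So $\mathscr E_{n-1}$ has positive lower density, and by descending induction so does $\mathscr E_0$.

For the last assertion take $k=0$. The cubic $f_b$ is irreducible outside a set of density zero, and then \eqref{eq:exact} gives $\Sel_2P_b\simeq\Sel_\rho P_b$.
\end{proof}

\subsection{The average rank}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
The last two assertions follow from Theorems \ref{thm:every} and \ref{thm:moments}(2), since $2^{\rk P_b}\le\#\Sel_2P_b$. For the first, we have $\rk P_b\le s(b)+s(\hat b)$, so by \eqref{eq:ui} we may discard the $b$ for which $f_b$ or $g_b$ is reducible.

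The Cassels--Tate pairing $\Sha(P_b)\times\Sha(P_b^\vee)\to\Q/\Z$ is functorial, and it is nondegenerate modulo the divisible subgroups \cite[I, \S6]{Mi}. The isogeny $\rho$ is self-dual and is surjective on the divisible subgroups. Hence the annihilator of $\Sha(P_b)[\rho]$ is $\rho\Sha(P_b)$. It follows that the right kernel of the induced pairing
\[
\Sel_\rho P_b\times\Sel_{\hat\rho}P_b^\vee\to\F_2
\]
is the image of $\Sel_2P_b$. Let $t$ be the rank of this pairing. By \eqref{eq:exact}, the dimension of $\Sel_2P_b$ is $m=a+\hat a-t$. Classes of rational points lie in the left and right kernels, so
\[
\rk P_b\le(a-t)+(\hat a-t)=2m-a-\hat a,\qquad\max(a,\hat a)\le m\le a+\hat a.
\]

Put $(c_0,c_1,c_2,c_3)=(2,5,6,5)$, and $c_i=0$ for $i\ge4$. We claim that
\begin{equation}\label{eq:certificate}
2m-a-\hat a\le\frac{2^m}2-\frac23-\frac{c_a(2^{\hat a}-3)+c_{\hat a}(2^a-3)}{15}.
\end{equation}
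By symmetry, assume that $a\ge\hat a$. Let $D(a,\hat a)$ be $15$ times the minimum, over the permitted $m$, of the right side minus the left side. For $a\ge2$ the minimum occurs at $m=a$, because $2m-2^{m-1}$ is nonincreasing on the integers $m\ge2$. The first values are:
\[
\begin{array}{c|ccccc}
D(a,\hat a)&\hat a=0&1&2&3&4\\\hline
a=0&11/2\\
1&2&0\\
2&0&6&8\\
3&5&0&0&0\\
4&24&0&2&30&110
\end{array}
\]
For $a\ge4$ we have $D(a,\hat a)=15(2^{a-1}-a+\hat a)-10-c_{\hat a}(2^a-3)$. This increases with $a$, since $c_{\hat a}\le6$, and it is positive when $\hat a\ge4$. This proves \eqref{eq:certificate}.

Now average \eqref{eq:certificate} over $b$. The last term has average zero by Theorem \ref{thm:indep}, and $\limsup\E_X2^m\le5$ by \eqref{eq:laga}. Therefore
\[
\limsup_{X\to\infty}\E_X\rk P_b\le\frac52-\frac23=\frac{11}6.\qedhere
\]
\end{proof}

\end{document}
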